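\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Short Proof of the All-Exp Property of $k$-opt\\ for the Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-opt algorithm shortens a traveling salesman tour by replacing at most $k$ edges at a time. Heimann, Hoang, and Hougardy showed that it can need exponentially many iterations under every pivot rule. They treated the cases $k\ge5$, $k\in\{3,4\}$, $k=2.5$, and $k=2$ with four different constructions. We give one short, self-contained proof for all of these cases. Our instances are metric, and their short tours encode the states of a counter. The counter starts at $2^n$, a swap changes it by at most $2k$, and the algorithm cannot stop until it shows zero.
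\end{abstract}

\section{Introduction}

A local search algorithm makes small improvements to a solution for as long as it can. When several improvements are available, a \emph{pivot rule} selects one. A long run may therefore be the fault of the pivot rule, and it is natural to ask whether a better rule would always finish quickly.

We consider this question for the traveling salesman problem (TSP) and the $k$-opt algorithm, which replaces up to $k$ edges of the current tour in each iteration. Exponentially long runs have been known for decades~\cite{CKT}. The \emph{all-exp property} is the stronger statement that, for suitable instances and initial tours, \emph{every} run is exponentially long. Krentel~\cite{Kre} obtained it for very large constants $k$. Heimann, Hoang, and Hougardy proved it for $k\ge5$~\cite{HHH1}, then for $k=3$, $k=4$, and Bentley's $2.5$-opt~\cite{HHH2}, and recently for $k=2$~\cite{HHH3}. None of these cases formally implies another: a larger neighborhood may offer shortcuts, and a smaller one may stop early.

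\subsection{Our contribution}

We exclude shortcuts and early stops on the same instance.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $k\ge2$ be even and let $n\ge1$. There are a metric TSP instance with $(2k+1)(kn+2)$ vertices and a tour $\tau_0$ with the following property. Every sequence of improving $k$-swaps that leads from $\tau_0$ to a tour without an improving $2$-swap has length at least $2^n/(2k)$.
\end{theorem}

The bound thus applies to every neighborhood between $2$-opt and $k$-opt. For example, $k=4$ gives one instance with $36n+18$ vertices on which each of $2$-opt, $2.5$-opt, $3$-opt, and $4$-opt needs at least $2^{n-3}$ iterations. In particular, we recover the main theorems of~\cite{HHH2}, together with the all-exp results for the TSP in~\cite{HHH1,HHH3}.

\begin{theorem}\label{thm:allexp}
For $k=2.5$ and for every integer $k\ge2$, the $k$-opt algorithm has the all-exp property, both for the general and for the metric TSP.
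\end{theorem}

The statement of Theorem~\ref{thm:allexp} is due to Heimann, Hoang, and Hougardy; our contribution is the proof. It consists of three short lemmas and uses no external result. There is no reduction from another problem, no list of gadget subtours to check, and no need to determine which swaps the algorithm performs.

\subsection{Related work}

The proofs in~\cite{HHH1,HHH2} start from the exponentially long flip sequences that Michel and Scott~\cite{MS} constructed for Max-Cut in graphs of maximum degree four. They modify these graphs and simulate them with gadgets. The case $k=2.5$ requires a further family of gadgets and precise knowledge of the flip sequences. The proof for $2$-opt in~\cite{HHH3} is direct. It uses a recursive construction with two weighted gadgets per layer and determines all maximal improving sequences up to commuting swaps. We borrow the term \emph{standard tour} from~\cite{HHH2}.

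Several ingredients of our construction have precedents. Noon and Bean~\cite{NB} reduce the generalized TSP to the asymmetric TSP by turning each cluster into a cheap cycle, of which a short tour skips exactly one edge. Our rings are an undirected, bipartite form of this device. Our counter can be viewed as a path through a layered graph that changes one vertex at a time. Kami\'nski, Medvedev, and Milani\v{c}~\cite{KMM} showed that rerouting a path in this way can take exponentially many steps; see~\cite{GJKL} for changes of several vertices. In local search, counters have been used to obtain long ascents for valued constraint problems~\cite{KCJ,CCKW}. The closest result of this type is~\cite{HHH4}, which proves the all-exp property for a path of five-valued variables by a recursive doubling construction. We obtain the doubling from the map $x\mapsto2x$ on a cyclic group. This is modeled on the way in which a loop winding twice around another makes the Dehn function of the Baumslag--Solitar group $BS(1,2)$ exponential~\cite{Ger}. Finally, adding a constant to all weights to obtain a metric is a standard step~\cite{Kre}.

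\subsection{Outline of the paper}

Section~\ref{sec:prelims} fixes the terminology and Section~\ref{sec:idea} explains the idea. The instance is defined in Section~\ref{sec:construction} and analyzed in Section~\ref{sec:correctness}. Section~\ref{sec:conclusion} contains some final remarks.

\section{Preliminaries}\label{sec:prelims}

Let $[\ell]=\{1,\dots,\ell\}$, and let $\sd$ denote the symmetric difference. We identify cycles with their edge sets. For a function $f$ on edges and an edge set $F$, we put $f(F)=\sum_{e\in F}f(e)$.

A \emph{TSP instance} is a complete undirected graph with edge weights $c$. It is \emph{metric} if the weights are nonnegative and satisfy the triangle inequality. A \emph{tour} is a Hamiltonian cycle. For an integer $k$, passing from a tour $\tau$ to a tour $\tau'$ is a \emph{$k$-swap} if $|\tau\setminus\tau'|\le k$. A \emph{$2.5$-swap}~\cite{Ben} is a $2$-swap, or a $3$-swap in which two of the removed edges share a vertex. A swap is \emph{improving} if $c(\tau')<c(\tau)$.

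The \emph{$k$-opt algorithm} performs improving $k$-swaps until none is left. It has the \emph{all-exp property} if there are a constant $\gamma>1$ and instances with arbitrarily large numbers $N$ of vertices, each with an initial tour from which every run takes $\Omega(\gamma^N)$ iterations.

\section{Overall construction idea}\label{sec:idea}

We split the vertices into disjoint even cycles, called rings, and make the ring edges cheap. A short tour then visits the rings one after another and skips one edge in each. Think of the skipped edge as the hand of a dial. A $2$-swap can move the hand to an adjacent edge of the ring, as in Figure~\ref{fig:swap}.

The edges between consecutive rings couple the dials like gears with a little play. Some couplings have ratio two, so that one step of a dial must be matched by two steps of the next. With $n$ such couplings, one step of the first dial corresponds to $2^n$ steps of the last. We record the play in each place by a digit, and the weights reward moving this play toward the last dial, where it disappears. The rings are long enough that a $k$-swap cannot skip a revolution.

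\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=0.8pt,font=\scriptsize}]
\foreach \sh/\gap/\kept/\lab in {0/1/0/a, 8/0/1/b}{
  \begin{scope}[xshift=\sh cm]
    \foreach \x in {0,...,4}{
      \node[v] (A\x) at ({72*\x}:1.3) {0\x};
      \node[v] (B\x) at ({72*\x-36}:1.3) {1\x};
      \begin{scope}[xshift=4cm]
        \node[v] (C\x) at ({324-72*\x}:1.3) {2\x};
        \node[v] (D\x) at ({360-72*\x}:1.3) {3\x};
      \end{scope}
    }
    \draw[thick] (B1)--(A1)--(B2)--(A2)--(B3)--(A3)--(B4)--(A4)--(B0);
    \draw[thick] (C2)--(D3)--(C3)--(D4)--(C4)--(D0)--(C0)--(D1)--(C1)--(D2);
    \draw[thick] (A0)--(B\kept);
    \draw[thick,red,dotted] (A0)--(B\gap) (C2)--(D2);
    \draw[thick,red] (B\gap)--(C2) (D2)--(A0);
    \node at (2,-1.9) {(\lab)};
  \end{scope}
}
\end{tikzpicture}
\caption{The two rings for $k=2$ and $n=1$, in the notation of Section~\ref{sec:construction}. The vertex $(j,x)$ is labeled $jx$. Solid edges form the tour $\tau(s)$, and red edges form the cycle $C(s)$, for (a) $s=(1,0,0)$ and (b) $s=(0,2,0)$. Passing from (a) to (b) is an improving $2$-swap.}
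\label{fig:swap}
\end{figure}

\section{Construction}\label{sec:construction}

Fix an even $k\ge2$ and an integer $n\ge1$. Put
\[
m=2k+1,\qquad \ell=kn+1,\qquad
r_j=\begin{cases}2&\text{if $k$ divides $j$,}\\ 1&\text{otherwise,}\end{cases}
\qquad\text{for } j\in[\ell].
\]
Note that $\ell\ge3$ is odd and that $r_j=1$ for all odd $j$.

\subsection{The TSP instance}

\paragraph{Vertices and edges.}
The vertices are the pairs $(j,x)$ with $0\le j\le\ell$ and $x\in\Z_m$. Those with first coordinate $j$ form \emph{layer $j$}. The number of vertices is $N=m(\ell+1)=(2k+1)(kn+2)$. We single out two kinds of edges of the complete graph.
\begin{itemize}
\item For $j\in[\ell]$, $x\in\Z_m$, and $d\in\{0,\dots,r_j\}$, the edge from $(j-1,x)$ to $(j,r_jx+d)$ is a \emph{$j$-edge} with \emph{digit} $d$. The edge determines its digit, since $m>2$.
\item The edges from layer $\ell$ to the vertex $(0,0)$ are the \emph{closing edges}.
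\end{itemize}

\paragraph{Rings.}
For odd $j$, the $j$-edges form the cycle
\[
(j,0),\ (j-1,0),\ (j,1),\ (j-1,1),\ \dots,\ (j,m-1),\ (j-1,m-1),\ (j,0)
\]
through all vertices of layers $j-1$ and $j$. We call it a \emph{ring}. The $(\ell+1)/2\ge2$ rings partition the vertex set. Let $R$ be the set of all ring edges, so that $|R|=N$.

\paragraph{Weights.}
Define the \emph{price} $p(e)$ and the weight $c(e)$ of an edge $e$ by
\[
p(e)=\begin{cases}
1+d\cdot3^{-j}&\text{if $e$ is a $j$-edge with digit $d$,}\\
1&\text{if $e$ is a closing edge,}\\
2&\text{otherwise,}
\end{cases}
\qquad
c(e)=\begin{cases}
6-p(e)&\text{if } e\in R,\\
6+p(e)&\text{if } e\notin R.
\end{cases}
\]
All prices lie in $[1,2]$. Hence all weights lie in $[4,8]$, and the instance is metric. Multiplying by $3^\ell$ makes the weights integers with $O(\ell)$ bits, if desired. Every tour $\tau$ satisfies
\begin{equation}\label{eq:weight}
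c(\tau)=6N-p(\tau\cap R)+p(\tau\setminus R)=6N-p(R)+p(\tau\sd R).
\end{equation}
So we can compare tours by comparing the prices $p(\tau\sd R)$.

\subsection{Standard tours}

A \emph{string} is a vector $s=(s_1,\dots,s_\ell)$ with $s_j\in\{0,\dots,r_j\}$ for all $j$. It defines integers
\[
y_0(s)=0,\qquad y_j(s)=r_j\,y_{j-1}(s)+s_j\quad\text{for } j\in[\ell].
\]
We call $y_\ell(s)$ the \emph{value} of $s$. Let $C(s)$ be the cycle that visits the vertices $(j,\,y_j(s)\bmod m)$ for $j=0,\dots,\ell$ in this order. It consists of a closing edge and, for each $j\in[\ell]$, one $j$-edge, whose digit is $s_j$. Therefore
\begin{equation}\label{eq:price}
p(C(s))=\ell+1+\sum_{j=1}^{\ell}s_j3^{-j}<\ell+2.
\end{equation}
The cycle $C(s)$ contains exactly one edge of each ring. Replacing each of these edges by the rest of its ring gives a tour, namely
\[
\tau(s)=C(s)\sd R.
\]
We call the tours $\tau(s)$ \emph{standard}. For two strings $s$ and $s'$ we have $\tau(s)\sd\tau(s')=C(s)\sd C(s')$. The two tours have equally many edges, and so do the two cycles. Halving the size of this symmetric difference thus gives
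\begin{equation}\label{eq:distance}
|\tau(s)\setminus\tau(s')|=|C(s)\setminus C(s')|.
\end{equation}

\section{Correctness of the construction}\label{sec:correctness}

We show that the algorithm never leaves the standard tours, that it cannot stop before reaching the zero string, and that each iteration changes the value only slightly.

\subsection{Short tours are standard}

\begin{lemma}\label{lem:standard}
Every tour of smaller weight than some standard tour is itself standard.
\end{lemma}

\begin{proof}
Let $\tau$ be such a tour. By \eqref{eq:weight} and \eqref{eq:price}, we have $p(\tau\sd R)<\ell+2$. A tour cannot contain a whole ring, so $|R\setminus\tau|\ge(\ell+1)/2$. Moreover, $|\tau\setminus R|=|R\setminus\tau|$, because $|\tau|=|R|$. As all prices are at least $1$, it follows that $\tau$ skips exactly one edge of each ring and that $\tau\sd R$ contains no edge of price $2$. In particular, $\tau\setminus R$ consists of closing edges and of $j$-edges with $j$ even.

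The skipped ring edges have exactly one endpoint $u_j$ in each layer $j$; they are the edges $u_{j-1}u_j$ with $j$ odd. Every vertex has degree two in both $\tau$ and $R$, so $\tau\setminus R$ is a perfect matching of $u_0,\dots,u_\ell$. For odd $j<\ell$, the matching edge at $u_j$ can only be a $(j+1)$-edge, so it ends in $u_{j+1}$. The matching edge at $u_\ell$ can only be a closing edge, so $u_0=(0,0)$. Hence $\tau\sd R$ is the cycle $u_0u_1\dots u_\ell u_0$. This cycle is $C(s)$, where $s_j$ is the digit of the $j$-edge $u_{j-1}u_j$.
\end{proof}

\subsection{Swaps between standard tours}

\begin{lemma}\label{lem:progress}
If $s$ is not the zero string, then $\tau(s)$ has an improving $2$-swap.
\end{lemma}

\begin{proof}
Let $j$ be the last index with $s_j>0$. Obtain $s'$ from $s$ by decreasing $s_j$ by one and, if $j<\ell$, raising $s_{j+1}$ from $0$ to $r_{j+1}$. Then $y_j(s')=y_j(s)-1$. If $j<\ell$, we also have
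\[
y_{j+1}(s')=r_{j+1}\bigl(y_j(s)-1\bigr)+r_{j+1}=y_{j+1}(s).
\]
Thus $C(s)$ and $C(s')$ differ only in their vertex in layer $j$. By \eqref{eq:distance}, passing from $\tau(s)$ to $\tau(s')$ is a $2$-swap. By \eqref{eq:weight} and \eqref{eq:price}, it lowers the weight by at least $3^{-j}-2\cdot3^{-j-1}>0$.
\end{proof}

\begin{lemma}\label{lem:slow}
If $\tau(s)$ and $\tau(s')$ differ by a $k$-swap, then $|y_\ell(s)-y_\ell(s')|\le2k$.
\end{lemma}

\begin{proof}
Put $z_h=|y_h(s)-y_h(s')|$. Then $z_0=0$ and
\begin{equation}\label{eq:growth}
z_h\le r_h(z_{h-1}+1)\qquad\text{for } h\in[\ell].
\end{equation}
Suppose that $z_j>2k$ for some $j$, and take the smallest such $j$. Let $i<j$ be the last index before $j$ with $z_i=0$. Since $z_{i+1}\le2$, we have $j\ge i+2$.

For $i<h<j$ we have $0<z_h\le2k<m$, so the vertex of $C(s)$ in layer $h$ does not lie on $C(s')$. Consequently, the $j-i$ edges of $C(s)$ between layers $i$ and $j$ are all missing from $C(s')$, and \eqref{eq:distance} gives $j-i\le k$. Hence at most one of $r_{i+1},\dots,r_j$ equals $2$. Applying \eqref{eq:growth} repeatedly, starting from $z_i=0$, we obtain
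\[
z_j\le\sum_{h=i+1}^{j}r_hr_{h+1}\cdots r_j\le2(j-i)\le2k,
\]
a contradiction.
\end{proof}

\subsection{The all-exp property}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau_0=\tau(1,0,\dots,0)$. Exactly $n$ of the numbers $r_2,\dots,r_\ell$ equal $2$, so the string $(1,0,\dots,0)$ has value $2^n$. Consider a sequence of improving $k$-swaps from $\tau_0$ to a tour without an improving $2$-swap. By Lemma~\ref{lem:standard}, all tours along the way are standard. By Lemma~\ref{lem:progress}, the last one belongs to the zero string, which has value $0$. By Lemma~\ref{lem:slow}, each swap changes the value by at most $2k$. So there are at least $2^n/(2k)$ swaps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allexp}]
Choose an even integer $K\ge k$ and apply Theorem~\ref{thm:main} with $K$ in place of $k$. Every $k$-swap is a $K$-swap, and every $2$-swap is a $k$-swap. Hence every run of $k$-opt from $\tau_0$ is a sequence of improving $K$-swaps that ends in a tour without an improving $2$-swap. The instance is metric and has $N=(2K+1)(Kn+2)\le5K^2n$ vertices. The number of iterations is therefore at least $2^{N/(5K^2)}/(2K)$, which is exponential in $N$ for fixed $k$.
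\end{proof}

\section{Conclusion}\label{sec:conclusion}

A single construction yields the all-exp property for every neighborhood between $2$-opt and $k$-opt. The weights serve only to confine the search to standard tours and to keep it from stopping early. The lower bound itself is a statement about the distance between two standard tours. Since nothing in Theorem~\ref{thm:main} requires $k$ to be constant, it also gives superpolynomial bounds when $k$ grows as fast as $N^{1/2-\varepsilon}$.

The earlier proofs provide information that ours does not. The reductions in~\cite{HHH2} for integers $k\ge3$ simulate Max-Cut flips one for one, and~\cite{HHH3} describes all runs of $2$-opt on its instances. Our argument also has no bearing on PLS-completeness, as the zero string gives an optimal tour. It would be interesting to know whether a similar counter can be built from points in the Euclidean plane.

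\begin{thebibliography}{99}

\bibitem{Ben}
J.~L. Bentley.
Fast algorithms for geometric traveling salesman problems.
\emph{ORSA Journal on Computing}, 4:387--411, 1992.

\bibitem{CKT}
B.~Chandra, H.~Karloff, and C.~Tovey.
New results on the old $k$-opt algorithm for the traveling salesman problem.
\emph{SIAM Journal on Computing}, 28:1998--2029, 1999.

\bibitem{CCKW}
D.~A. Cohen, M.~C. Cooper, A.~Kaznatcheev, and M.~Wallace.
Steepest ascent can be exponential in bounded treewidth problems.
\emph{Operations Research Letters}, 48, 2020. arXiv:1911.08600.

\bibitem{GJKL}
K.~Gajjar, A.~V. Jha, M.~Kumar, and A.~Lahiri.
Reconfiguring shortest paths in graphs.
arXiv:2112.07499, 2021.

\bibitem{Ger}
S.~M. Gersten.
Dehn functions and $l_1$-norms of finite presentations.
In \emph{Algorithms and Classification in Combinatorial Group Theory}, pages 195--224. Springer, 1992.

\bibitem{HHH1}
S.~Heimann, H.~P. Hoang, and S.~Hougardy.
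The $k$-Opt algorithm for the traveling salesman problem has exponential running time for $k\ge5$.
In \emph{ICALP 2024}, LIPIcs 297, article 84. arXiv:2402.07061.

\bibitem{HHH2}
S.~Heimann, H.~P. Hoang, and S.~Hougardy.
A near-complete resolution of the exponential-time complexity of $k$-opt for the traveling salesman problem.
In \emph{SODA 2026}, pages 5861--5885. arXiv:2507.12304.

\bibitem{HHH3}
S.~Heimann, H.~P. Hoang, and S.~Hougardy.
Closing all-exp gaps in local search for the traveling salesman problem and maximum constraint assignment.
arXiv:2610.31513, 2026.

\bibitem{HHH4}
S.~Heimann, H.~P. Hoang, and S.~Hougardy.
Exponential local search in bounded-occurrence MAX-CSP.
arXiv:2610.16898, 2026.

\bibitem{KMM}
M.~Kami\'nski, P.~Medvedev, and M.~Milani\v{c}.
Shortest paths between shortest paths and independent sets.
arXiv:1008.4563, 2010.

\bibitem{KCJ}
A.~Kaznatcheev, D.~A. Cohen, and P.~G. Jeavons.
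Representing fitness landscapes by valued constraints to understand the complexity of local search.
\emph{Journal of Artificial Intelligence Research}, 69, 2020. arXiv:1907.01218.

\bibitem{Kre}
M.~W. Krentel.
Structure in locally optimal solutions.
In \emph{FOCS 1989}, pages 216--221.

\bibitem{MS}
L.~Michel and A.~Scott.
Superpolynomial smoothed complexity of 3-FLIP in Local Max-Cut.
arXiv:2310.19594, 2023.

\bibitem{NB}
C.~E. Noon and J.~C. Bean.
An efficient transformation of the generalized traveling salesman problem.
\emph{INFOR}, 31:39--44, 1993.

\end{thebibliography}

\end{document}
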